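\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\capa}{\mathop{\mathrm{cap}}\nolimits}
\newcommand{\Vs}{{V_{\!*}}}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{Heat kernel estimates and occupation times\\
for open Jackson networks with balanced nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open Jackson networks in which $k\geq1$ nodes have load exactly~$1$.
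When no node is overloaded, we prove two-sided Gaussian bounds and a uniform
local limit theorem for the transition probabilities. For $k\geq3$ it follows
that the expected time during which the balanced nodes hold at most~$n$
customers is of order~$n^2$, as conjectured by Popov. We also find its exact
asymptotics and an integral test for the rate of escape, and we show that the
balanced queues have the same recurrent sets as the simple random walk
on~$\Z^k$. These consequences remain true in the presence of overloaded nodes.
The main tool is a gradient estimate, valid for every open Jackson network,
which is obtained by following one additional customer.
\\[.3cm]\textbf{Keywords:} Jackson network, heat kernel, local limit theorem,
occupation time, Wiener's test, reflected Brownian motion
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary 60K25. Secondary 60J27, 60J35, 60J45.
\end{abstract}

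\section{Introduction and results}
\label{s_intro}

We consider an \emph{open Jackson network}~\cite{Jac57,Kel79} with
single-server nodes $V=\{1,\dots,d\}$. Customers enter node~$j$ from outside at
Poisson rate $a_j\geq0$ and are served there at exponential rate $\mu_j>0$.
After service they go to $\ell\in V$ with probability~$p_{j\ell}$, or to the
exterior, denoted by~$*$, with the remaining probability~$p_{j*}$. Put
$P:=(p_{j\ell})_{j,\ell\in V}$ and $\Vs:=V\cup\{*\}$. The vector
$Q(t)\in\Z_+^d$ of queue lengths is a Markov chain, which we always assume to
be irreducible. This means that every node can be reached from~$*$, and leads
to~$*$, by moves of positive rate; in particular, $P$ has spectral radius less
than~$1$. Vectors are rows, $|\cdot|$ is the $\ell^1$ norm, and
$x_A:=(x_j)_{j\in A}$.

By Goodman and Massey~\cite{GM84}, the throughput equation
\begin{equation}
\label{eq_through}
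\nu=a+(\nu\wedge\mu)P
\end{equation}
has a unique solution. The \emph{loads} $\rho_j:=\nu_j/\mu_j$ divide the nodes
into \emph{stable}, \emph{balanced} and \emph{overloaded} ones:
\[
S:=\{j:\rho_j<1\},\qquad B:=\{j:\rho_j=1\},\qquad T:=\{j:\rho_j>1\}.
\]
Throughout, $k:=|B|\geq1$. Popov~\cite[Theorem~1.3]{Pop26} proved that, when
$T=\emptyset$, the chain is recurrent exactly for $k\leq2$. For $k\geq3$ he
showed that $|Q_B(t)|\to\infty$ a.s.\ and that
\begin{equation}
\label{eq_old}
\sup_x\IE_x\int_0^\infty\1{|Q_B(t)|\leq n}\,dt\leq C(n+1)^k,
\end{equation}
and he conjectured that the exponent~$k$ can be replaced by~$2$. Our goal is to
prove this conjecture and, more generally, to determine the transition
probabilities of~$Q$ at large times.

We first describe the diffusion limit. Follow the route of a single customer
until it leaves $B\cup S$. Let $\Gamma_{ji}$ be the probability that the route
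started at~$j$ meets~$B$, and does so first at~$i$; thus $\Gamma_{ji}=\1{j=i}$
for $j\in B$. For $i,j\in B$, let $\tilde p_{ij}$ be the probability that the
route started at~$i$ returns to~$B$, and does so first at~$j$. Put
$\tilde P:=(\tilde p_{ij})$ and
\[
R:=\mathop{\rm diag}(\mu_B)(I-\tilde P),\qquad \Sigma:=R+R^\top .
\]
Let $Z$ be the reflected Brownian motion~\cite{HR81} in~$\R_+^B$ with zero
drift, covariance matrix~$\Sigma$, and the $i$-th row of~$R$ as direction of
reflection on the face $\{z_i=0\}$. We write $f\asymp f'$ if $f/f'$ lies between
two positive constants which depend only on the network. In the first two
theorems, $T$ may be nonempty.

\begin{theo}
\label{t_occ}
Let $A\subset B$ and $\alpha:=|A|\geq1$. For all $t>0$ and real $n\geq0$,
\begin{equation}
\label{eq_small}
\sup_x\IP_x\big[|Q_A(t)|\leq n\big]=\IP_0\big[|Q_A(t)|\leq n\big]
\asymp\min\Big\{1,\frac{n+1}{\sqrt t}\Big\}^{\alpha}.
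\end{equation}
If $\alpha\geq3$, then the following also hold.
\begin{itemize}
\item[(a)] We have
$\sup_x\IE_x\int_0^\infty\1{|Q_A(t)|\leq n}\,dt\asymp(n+1)^2$ and, for
every~$x$,
\[
\lim_{n\to\infty}\frac1{n^2}\,\IE_x\int_0^\infty\1{|Q_A(t)|\leq n}\,dt
=\IE_0|Z_A(1)|^{-2}\in(0,\infty).
\]
\item[(b)] Let $\psi:[1,\infty)\to(0,\infty)$ be nonincreasing. For every~$x$,
the $\IP_x$-probability that $|Q_A(t)|\leq\psi(t)\sqrt t$ for arbitrarily
large~$t$ is~$0$ if $\int_1^\infty\psi(t)^{\alpha-2}\,dt/t<\infty$, and is~$1$
otherwise.
\end{itemize}
\end{theo}

The conjecture is the upper bound in~(a) for $A=B$ and $T=\emptyset$. Part~(b)
is the test which Dvoretzky and Erd\H os~\cite{DE51} found for the simple
random walk. The next result extends the recurrence criterion of~\cite{Pop26}
from points to arbitrary sets.

\begin{theo}
\label{t_sets}
Let $F\subset\Z_+^B$ and $x\in\Z_+^d$. The $\IP_x$-probability that
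$Q_B(t)\in F$ for arbitrarily large~$t$ is~$1$ if the simple random walk
on~$\Z^B$ visits~$F$ infinitely often a.s., and is~$0$ otherwise. In
particular, the queues in a set $A\subset B$ are simultaneously empty at
arbitrarily large times if and only if $|A|\leq2$.
\end{theo}

For $T=\emptyset$, the cases $|A|=1$ and $A=B$ of the last statement are
in~\cite{Pop26}. The theorem applies to the finite exclusion systems
of~\cite{MMPW23}: when all clouds of particles have the same speed, the gaps
between consecutive clouds are the balanced queues of a Jackson network,
see~\cite[Sect.~1]{Pop26}. Hence any two of these gaps close simultaneously at
arbitrarily large times, and no three do.

Both theorems rest on pointwise estimates for networks with $T=\emptyset$. In
that case
\[
m(x):=\prod_{j\in S}(1-\rho_j)\rho_j^{x_j}
\]
is an invariant measure, and we define the \emph{heat kernel} by
\[
h_t(x,y):=\IP_x[Q(t)=y]/m(y).
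\]
The time reversal~$Q^\dagger$ of~$Q$ with respect to~$m$ is again an
irreducible Jackson network with the same~$\mu$ and~$\nu$; its other parameters
are $a^\dagger_j=\nu_jp_{j*}$ and $p^\dagger_{j\ell}=\nu_\ell p_{\ell j}/\nu_j$.
A dagger marks the objects associated with it, so that
$h^\dagger_t(y,x)=h_t(x,y)$. As in~\cite[Sect.~5]{Pop26}, let
$Y(x):=x\Gamma\in\R_+^B$, and correspondingly $Y^\dagger(y):=y\Gamma^\dagger$.

\begin{theo}
\label{t_gauss}
Assume $T=\emptyset$. There are $c,C,K\in(0,\infty)$ such that, with
$D:=|Y(x)-Y^\dagger(y)|$,
\[
c\,t^{-k/2}e^{-CD^2/t}\leq h_t(x,y)\leq C\,t^{-k/2}e^{-cD^2/t}
\]
for all $x,y\in\Z_+^d$ and $t\geq K(1+|x_S|+|y_S|+D)$.
\end{theo}

The restriction on~$t$ cannot be removed. If $t$ is small compared with
$|x_S|$, then $h_t(x,x)\geq e^{-Ct}/m(x)$ is exponentially large, and for~$D$
much larger than~$t$ the decay is Poissonian.

\begin{theo}
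\label{t_llt}
Assume $T=\emptyset$. Under $\IP_z$, the vector $Z(1)$ has a density
$g(z,\cdot)$. The function~$g$ is Lipschitz on $\R_+^B\times\R_+^B$ and
satisfies $ce^{-C|z-w|^2}\leq g(z,w)\leq Ce^{-c|z-w|^2}$. For all
$x,y\in\Z_+^d$ and $t\geq K(1+|x_S|+|y_S|)$,
\[
\Big|t^{k/2}h_t(x,y)-g\Big(\frac{Y(x)}{\sqrt t},\frac{Y^\dagger(y)}{\sqrt t}\Big)\Big|
\leq C\,t^{-1/9}+C\sqrt{\frac{|x_S|+|y_S|}{t}} .
\]
\end{theo}

Let $\tau:=\inf\{t>0:Q(t)=0,\ Q(t-)\neq0\}$ be the first time at which the
network becomes empty.

\begin{cor}
\label{c_empty}
Assume $T=\emptyset$ and put $\gamma:=m(0)g(0,0)$. For fixed $x,y$, we have
$\IP_x[Q(t)=y]\sim g(0,0)\,m(y)\,t^{-k/2}$ as $t\to\infty$. Moreover:
\begin{itemize}
\item[(a)] if $k=1$, then $g(0,0)=(\pi R)^{-1/2}$ and
$\IP_0[\tau>t]\sim(\pi|a|\gamma\sqrt t\,)^{-1}$;
\item[(b)] if $k=2$, say $B=\{1,2\}$, then
$\IP_0[\tau>t]\sim(|a|\gamma\log t)^{-1}$ and
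\[
g(0,0)=\frac{\sqrt{\det\Sigma}}{4\,\omega\det R},\qquad\text{where}\quad
\omega:=\arccos\frac{-\Sigma_{12}}{\sqrt{\Sigma_{11}\Sigma_{22}}}\,;
\]
\item[(c)] if $k\geq3$, then
$\IP_x[\tau<\infty]\asymp\big(1+|Y(x)|^2+|x_S|\big)^{1-k/2}$ for all $x\neq0$.
\end{itemize}
\end{cor}

Part~(c) is a sharp form of the polynomial bound on return probabilities
discussed in~\cite[Sect.~5]{Pop26}. We do not have a closed formula for
$g(0,0)$ when $k\geq3$, and we do not claim that the exponent~$1/9$ is optimal.

Let us compare these results with earlier work. Weak convergence to~$Z$ is the
heavy-traffic theorem of Reiman~\cite{Rei84} and Chen and
Mandelbaum~\cite{CM91}, and strong approximations are also known~\cite{Hor92}.
They do not give the probabilities of individual states. For two queues in
series, Blanc~\cite{Bla85} studied the large-time behaviour of the probability
of an empty system by complex analysis, so Corollary~\ref{c_empty} overlaps
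with his work in that case. Two-sided Gaussian bounds for reversible chains
follow from volume doubling and a Poincar\'e inequality~\cite{Del99}, and upper
bounds are known for non-reversible walks with a decomposition into short
cycles~\cite{Mat06,DK08}. Here $Q$ is in general not reversible, and $m$ is not
doubling if $S\neq\emptyset$.

The upper bounds, and with them the conjecture, come from Nash's
method~\cite{Nas58} and a comparison of~$Q$ with its fluid limit. For the lower
bounds and the local limit theorem we use a different property: the dynamics
never amplifies a perturbation by one customer. This leads to a logarithmic
gradient estimate, which yields both Lipschitz regularity and an inequality of
Harnack type. The estimate is modelled on those of Hamilton~\cite{Ham93} and
Bakry and Ledoux~\cite{BL06} for diffusions. On graphs, the passage from a
non-expanding coupling to a gradient bound of order $t^{-1/2}$ appears in the
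work of M\"unch~\cite{Mun19}. Deducing a local limit theorem from regularity
and a central limit theorem is a familiar scheme, see e.g.~\cite{BH09}.

Constants $c,C,K,K_0,\dots$ are positive and finite and depend only on the
network, unless indicated otherwise; $c$ and~$C$ may change from line to line.
We write~$e_j$ for the unit vectors and put $e_*:=0$, $\Gamma_*:=0$, where
$\Gamma_j$ is the $j$-th row of~$\Gamma$. We identify~$\R^B$ with the vectors
in~$\R^V$ that vanish outside~$B$.

The paper is organised as follows. Section~\ref{s_prelim} contains the
couplings and the basic estimates, and Section~\ref{s_grad} the gradient
estimate. Theorem~\ref{t_gauss} is proved in Section~\ref{s_gauss}, and
Theorem~\ref{t_llt} and Corollary~\ref{c_empty} in Section~\ref{s_llt}.
Section~\ref{s_bal} deduces Theorems~\ref{t_occ} and~\ref{t_sets}.

\section{Couplings, the reflection map, and the Dirichlet form}
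\label{s_prelim}

Attach to each pair $j\neq\ell$ in~$\Vs$ an independent Poisson clock, of
rate~$a_\ell$ if $j=*$ and $\mu_jp_{j\ell}$ otherwise. When it rings, the
state~$x$ becomes $x-e_j+e_\ell$, provided that $j=*$ or $x_j\geq1$. We use the
same clocks for all initial states. If $Q'(0)=Q(0)+e_j$, then
\begin{equation}
\label{eq_extra}
Q'(t)=Q(t)+e_{\eta(t)}\qquad\text{for some }\eta(t)\in\Vs .
\end{equation}
Indeed, a ring of $(i,\ell)$ acts in the same way on both copies, unless
$\eta=i\in V$ and $Q_i=0$, in which case~$\eta$ moves to~$\ell$. Consequently,
the coupling preserves the componentwise order, and the $\ell^1$ distance
between two copies never increases.

\subsection{Comparison with the fluid limit}

We recall the reflection mapping theorem~\cite{HR81},
\cite[Theorem~7.2]{CY01}. Let $P$ be any nonnegative matrix with spectral
radius less than~$1$, and let $f$ be a c\`adl\`ag path with $f(0)\geq0$. There
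is a unique pair $(X,L)$ such that $X=f+L(I-P)\geq0$, the path~$L$ is
nondecreasing with $L(0)=0$, and $\int X_j\,dL_j=0$ for all~$j$. The map
$f\mapsto(X,L)$ is Lipschitz for the uniform norm on $[0,t]$, with a constant
depending only on~$P$. Moreover, $L$ is the smallest nondecreasing path
starting at~$0$ for which $f+L(I-P)\geq0$. The process~$Z$ started at~$z$ is
the solution for the matrix~$\tilde P$ and the input $z+W$, where~$W$ is a
Brownian motion with covariance~$\Sigma$.

Put $\theta:=a-\mu(I-P)$ and $L_j(t):=\mu_j\int_0^t\1{Q_j(s)=0}\,ds$.
Compensating the jumps of~$Q$ gives
\begin{equation}
\label{eq_skor}
Q(t)=x+\theta t+\xi(t)+L(t)(I-P),
\end{equation}
where $\xi$ is a martingale with bounded jumps and bounded jump rates. Let
$(\bar Q,\bar L)$ solve the reflection problem with input $x+\theta t$, and put
$\bar\xi(t):=\sup_{s\leq t}|\xi(s)|$. The Lipschitz property and Freedman's
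inequality~\cite{Fre75} give
\begin{equation}
\label{eq_fluid}
\begin{gathered}
\sup_{s\leq t}\big(|Q(s)-\bar Q(s)|+|L(s)-\bar L(s)|\big)\leq C\bar\xi(t),\\
\IP_x[\bar\xi(t)\geq r]\leq Ce^{-cr^2/(t+r)}\qquad(r>0).
\end{gathered}
\end{equation}
When $T=\emptyset$, we have $\nu=a+\nu P$, so $\theta=-(\mu-\nu)(I-P)$. Also,
conditioning on the first step of a route shows that
\begin{equation}
\label{eq_harm}
\big((I-P)\Gamma\big)_{j}=0\quad(j\in S),\qquad
\big((I-P)\Gamma\big)_{i}=(I-\tilde P)_i\quad(i\in B),
\end{equation}
where the subscripts denote rows.

\begin{lem}
\label{l_disp}
Assume $T=\emptyset$. There is $K_0\geq1$ such that, for all~$x$, $t\geq0$ and
$r>0$:
\begin{itemize}
\item[(a)] $\IP_x\big[\sup_{s\leq t}|Y(Q(s))-Y(x)|\geq r\big]\leq Ce^{-cr^2/(t+r)}$;
\item[(b)] if $t\geq K_0|x_S|$, then
$\IP_x\big[|Q(t)-Y(x)|\geq r\big]\leq Ce^{-cr^2/(t+r)}$;
\item[(c)] if $r\geq|x_S|\vee1$, then
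$\IP_x\big[\sup_{s\leq t}|Q_S(s)|>2r\big]\leq C(1+t)e^{-cr}$.
\end{itemize}
\end{lem}

\begin{proof}
The regulator $(\mu-\nu)t$ keeps any initial state fixed. By minimality,
applied from time~$s$ on, $0\leq\bar L(s+t)-\bar L(s)\leq(\mu-\nu)t$. Hence
$\beta(t):=(\mu-\nu)t-\bar L(t)$ is continuous and nondecreasing, $\beta_B=0$,
and
\[
\bar Q(t)=x-\beta(t)(I-P).
\]
By~\eqref{eq_harm}, $\bar Q(t)\Gamma=Y(x)$ for all~$t$. Since
$|v\Gamma|\leq|v|$, part~(a) follows from~\eqref{eq_fluid}.

Let $P_{SS}$ be the restriction of~$P$ to~$S$. Then
$\bar Q_S=x_S-\beta_S(I-P_{SS})\geq0$. This shows that $|\bar Q_S|$ is
nonincreasing. Multiplying by $(I-P_{SS})^{-1}\geq0$, we also get
$|\beta|\leq C|x_S|$. While $\bar Q_S\neq0$, the function $|\beta|$ grows at
rate at least $\min_{j\in S}(\mu_j-\nu_j)>0$. Therefore, for a suitable~$K_0$
and all $t\geq K_0|x_S|$, we have $\bar Q_S(t)=0$ and so $\bar Q(t)=Y(x)$. This
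gives~(b).

For~(c), apply~\eqref{eq_fluid} on $[0,K_0r]$. Outside an event of probability
$Ce^{-cr}$, we have $|Q_S|\leq2r$ throughout this interval and $|Q_S|\leq r$ at
its end. Now repeat the argument on at most $1+t$ consecutive intervals, using
the Markov property.
\end{proof}

Overloaded nodes can be removed, as in~\cite{GM84}. Put $U:=B\cup S$, and
let~$\widehat Q$ be the Jackson network on~$U$ obtained by treating the nodes
of~$T$ as part of the exterior: every ring of a clock $(j,\ell)$ with $j\in T$,
$\ell\in U$ is an arrival at~$\ell$. This network is irreducible.
By~\eqref{eq_through}, its throughput vector is~$\nu_U$, so it has the same
$B$, $S$ and~$Z$ as~$Q$, and no overloaded node. Let~$\sigma$ be the supremum
of the times at which some queue in~$T$ is empty, with $\sup\emptyset:=0$.

\begin{lem}
\label{l_reduce}
We have $\IP_x[\sigma\geq t]\leq Ce^{-ct}$ for all $x,t$. On $\{\sigma<t\}$,
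the process~$Q_U$ coincides after time~$t$ with the copy of~$\widehat Q$
started at time~$t$ from $Q_U(t)$. If $\widehat Q(0)=Q_U(0)$, then
$Q_U\leq\widehat Q$ at all times, and $\sup_t|\widehat Q(t)-Q_U(t)|<\infty$ a.s.
\end{lem}

\begin{proof}
By monotonicity, it suffices to prove the first claim for $x=0$. In that case
\eqref{eq_through} shows that $\bar Q(t)=(\nu-\mu)^+t$ and
$\bar L(t)=(\mu-\nu)^+t$. If a queue in~$T$ is empty at some time in $[n,n+1]$,
then $\bar\xi(n+1)\geq cn$ by~\eqref{eq_fluid}. This has probability at most
$Ce^{-cn}$, and we sum over~$n$. The only rings which can act differently
on~$Q_U$ and on~$\widehat Q$ from the same state are those at empty nodes
of~$T$. They add a customer to~$\widehat Q$ only, and there are none
after~$\sigma$. The other claims now follow from monotonicity and the
non-expansion of distances.
\end{proof}

\subsection{The Dirichlet form}

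Assume $T=\emptyset$. Let $\LL$ be the generator of~$Q$ and $q$ its jump rates.
Scalar products and norms of functions refer to~$m$, and $\LL$ is a bounded
operator on $L^2(m)$. Put $\nabla_jf(z):=f(z+e_j)-f(z)$ for $j\in\Vs$, and
\[
\EE(f):=\langle-\LL f,f\rangle,\qquad
\DD(f):=\sum_zm(z)\sum_{j\in V}\big(\nabla_jf(z)\big)^2 .
\]
Define the fluxes $\kappa(*,\ell):=a_\ell$ and $\kappa(j,\ell):=\nu_jp_{j\ell}$
for $j\in V$, with $\kappa(*,*):=0$. The equation $\nu=a+\nu P$ says that
\begin{equation}
\label{eq_cons}
\sum_{\ell\in\Vs}\kappa(j,\ell)=\sum_{\ell\in\Vs}\kappa(\ell,j),\qquad j\in\Vs .
\end{equation}
The next lemma is essentially \cite[Lemma~3.5 and Proposition~3.6]{Pop26}; we
give a short proof.

\begin{lem}
\label{l_form}
For $f,f'\in L^2(m)$, we have $\DD(f)\leq C\EE(f)$ and
$\langle\LL f,f'\rangle^2\leq C\,\DD(f)\DD(f')$.
\end{lem}

\begin{proof}
Every transition has the form $z+e_j\to z+e_\ell$ for a unique triple
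$(z,j,\ell)$, and $m(z+e_j)q(z+e_j,z+e_\ell)=m(z)\kappa(j,\ell)$. Thus
\[
\langle\LL f,f'\rangle=\sum_zm(z)\sum_{j,\ell\in\Vs}\kappa(j,\ell)
\big(\nabla_\ell f(z)-\nabla_jf(z)\big)f'(z+e_j).
\]
By~\eqref{eq_cons}, we may replace $f'(z+e_j)$ by $\nabla_jf'(z)$, and the
Cauchy--Schwarz inequality gives the second claim. For $f'=f$, the inner sum
equals $-\frac12\sum_{j,\ell}\kappa(j,\ell)(v_\ell-v_j)^2$ with
$v_j=\nabla_jf(z)$, again by~\eqref{eq_cons}. Since $v_*=0$ and every node is
connected to~$*$, the form $\sum_{j,\ell}\kappa(j,\ell)(v_\ell-v_j)^2$ is
positive definite on~$\R^V$. This gives the first claim.
\end{proof}

\section{The gradient estimate for Jackson networks}
\label{s_grad}

This section needs no assumption on the loads. Put $H_tf(x):=\IE_xf(Q(t))$ and
$|\nabla f|(x):=\max_{j\in V}|\nabla_jf(x)|$.

\begin{prop}
\label{p_grad}
For all $f:\Z_+^d\to[0,1]$, $x\in\Z_+^d$ and $t\geq1$,
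\[
|\nabla H_tf|(x)\leq\frac{C}{\sqrt t}\;p\sqrt{\log(1/p)},\qquad
\text{where }p:=H_{t+1}f(x).
\]
\end{prop}

\begin{proof}
We may assume $f\not\equiv0$, so that $H_sf>0$ for $s>0$. Let $u$ be any
bounded function. By~\eqref{eq_extra},
$\nabla_jH_su(x)=\IE_x[\nabla_{\eta(s)}u(Q(s))]$, and hence
\begin{equation}
\label{eq_comm}
|\nabla H_su|\leq H_s|\nabla u| .
\end{equation}
Next, $\IP_z[Q(1)=z+e_j]\geq c$ for all~$z$ and all $j\in\Vs$. Indeed, it is
enough that the clocks along a fixed path from~$*$ to~$j$ ring in order, and
that nothing else rings. Comparing both $u(z+e_j)$ and $u(z)$ with $H_1u(z)$,
we obtain
\begin{equation}
\label{eq_onestep}
|\nabla u|(z)\leq C\,\IE_z\big|u(Q(1))-H_1u(z)\big| .
\end{equation}

Let $N:=\lfloor t\rfloor+1$ and $M_n:=H_{t+1-n}f(Q(n))$ for $0\leq n\leq N$.
This is a martingale with values in $[0,1]$ and $M_0=p$. For $n<N$,
inequalities \eqref{eq_comm} and~\eqref{eq_onestep} with $u=H_{t-n}f$ give
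\[
|\nabla H_tf|(x)\leq\IE_x|\nabla H_{t-n}f|(Q(n))\leq C\,\IE_x|M_{n+1}-M_n| .
\]
Summing over~$n$ and using the Cauchy--Schwarz inequality,
\[
N|\nabla H_tf|(x)\leq C\,(2Np)^{1/2}
\Big(\sum_{n<N}\IE_x\frac{(M_{n+1}-M_n)^2}{M_n+M_{n+1}}\Big)^{1/2}.
\]
For $v>0$ and $v'\geq0$, Taylor's formula gives
\[
v'\log v'-v\log v-(1+\log v)(v'-v)\geq\frac{(v'-v)^2}{2(v+v')} .
\]
So the last sum is at most
$2\,\IE_x[M_N\log M_N-M_0\log M_0]\leq2p\log(1/p)$.
\end{proof}

\begin{cor}
\label{c_grad}
Let $f:\Z_+^d\to[0,1]$.
\begin{itemize}
\item[(a)] $|H_tf(x)-H_tf(x')|\leq C|x-x'|/\sqrt t$ for all $x,x'$ and $t\geq1$.
\item[(b)] For all $b,\delta>0$ there are $\delta',t_0>0$, independent of~$f$,
with the following property. If $t\geq t_0$, $|x-x'|\leq b\sqrt t$ and
$H_tf(x)\geq\delta$, then $H_tf(x')\geq\delta'$.
\item[(c)] Every tail event of~$Q$ has $\IP_x$-probability $0$ or~$1$, and the
value does not depend on~$x$.
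\end{itemize}
\end{cor}

\begin{proof}
Part~(a) is immediate. It implies $|\partial_tH_tf|=|\LL H_tf|\leq C_1t^{-1/2}$
for some $C_1\geq1$. To prove~(b), take $t\geq C_1^2$ and put
\[
u:=H_tf+C_1t^{-1/2},\qquad w:=\sqrt{\log(e^2/u)} .
\]
Then $H_{t+1}f\leq u$ and $t^{-1/2}\leq u\leq2$, so
$1\leq w\leq\sqrt{2+\log t}$. The function $p\mapsto p\sqrt{\log(e^2/p)}$
increases on $(0,2]$, so Proposition~\ref{p_grad} gives
$|\nabla u|\leq Ct^{-1/2}uw$. For large~$t$ this is at most $u/2$. Hence
$|\nabla(w^2)|=|\nabla\log u|\leq2Ct^{-1/2}w$, and therefore
$|\nabla w|\leq2Ct^{-1/2}$. Under the hypotheses of~(b),
\[
w(x')\leq\sqrt{\log(e^2/\delta)}+2Cb .
\]
Thus $u(x')\geq2\delta'$ for some $\delta'=\delta'(b,\delta)>0$. It remains to
take $t_0$ so large that $C_1t_0^{-1/2}\leq\delta'$.

For~(c), let $f_s(y)$ be the probability of the event given $Q(s)=y$. Since
$f_s=H_tf_{s+t}$ for all~$t$, part~(a) shows that~$f_s$ is constant, with a
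value independent of~$s$. By L\'evy's zero--one law, this value is $0$ or~$1$.
\end{proof}

\section{The heat kernel, and the proof of Theorem~\ref{t_gauss}}
\label{s_gauss}

Here and in Section~\ref{s_llt} we assume $T=\emptyset$. Every result proved
for~$Q$ also applies to~$Q^\dagger$. The constant~$K$ will be increased
finitely many times.

\subsection{Upper bounds and regularity}

\begin{prop}
\label{p_nash}
There is $K_1\geq K_0$ such that $h_t(x,y)\leq Ct^{-k/2}$ whenever
$t\geq K_1(1+|x_S|+|y_S|)$.
\end{prop}

\begin{proof}
Fix an integer $n\geq1$, and partition~$\Z_+^d$ into cells
$\Delta\times\Z_+^S$, where $\Delta\subset\Z_+^B$ is a cube with $n^k$ points.
On each cell, $n^{-k}m$ is a product of uniform laws on intervals of~$n$ points
and of geometric laws. These factors satisfy Poincar\'e inequalities with
constants $Cn^2$ and~$C$, respectively, so their product satisfies one with
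constant $Cn^2$. Summing over the cells and using Lemma~\ref{l_form},
\[
\|f\|_2^2\leq n^{-k}\|f\|_1^2+2C_2n^2\EE(f).
\]
The function $f_t:=h_t(x,\cdot)$ satisfies $\partial_tf_t=\LL^\dagger f_t$ and
$\|f_t\|_1=1$. Hence $\phi(t):=\|f_t\|_2^2$ satisfies $\phi'=-2\EE(f_t)$, and
so $\phi\leq n^{-k}-C_2n^2\phi'$. Integrating,
\begin{equation}
\label{eq_nash}
\phi(s+t)\leq n^{-k}+\phi(s)\,e^{-t/(C_2n^2)} .
\end{equation}
Since $\phi(0)=1/m(x)\leq e^{C(1+|x_S|)}$, the choice $n=1$ gives
$\phi(t_0)\leq2$ with $t_0=C(1+|x_S|)$. Define
$t_{i+1}:=t_i+C_24^{i+1}\log(2^{k+1})$. By induction, \eqref{eq_nash} with
$n=2^{i+1}$ gives $\phi(t_i)\leq2\cdot2^{-ik}$ for all~$i$. As $\phi$ is
nonincreasing, $\phi(t)\leq Ct^{-k/2}$ for $t\geq2t_0$. The same argument
applies to~$Q^\dagger$, and
$h_t(x,y)\leq\|h_{t/2}(x,\cdot)\|_2\,\|h^\dagger_{t/2}(y,\cdot)\|_2$.
\end{proof}

The kernel is not uniformly of order $t^{-k/2}$, so we truncate it. Let
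$K\geq4K_1$ and suppose that
\begin{equation}
\label{eq_range}
t\geq K(1+|x_S|+|y_S|).
\end{equation}
Put $\GG:=\{z:|z_S|\leq t/(4K_1)\}$. By Proposition~\ref{p_nash}, both
$h_{t/2}(x,z)$ and $h_{t/2}(z,y)$ are at most $C_3t^{-k/2}$ for $z\in\GG$. Thus
\begin{equation}
\label{eq_f}
f(z):=C_3^{-1}t^{k/2}h_{t/2}(z,y)\1{z\in\GG}
\end{equation}
takes values in $[0,1]$. By Lemma~\ref{l_disp}(b),
$\IP_x[Q(t/2)\notin\GG]\leq Ce^{-ct}$, with constants independent of~$K$. On the
other hand, $h_{t/2}(\cdot,y)\leq1/m(y)\leq e^{Ct/K}$. Since
$h_t(x,y)=\IE_xh_{t/2}(Q(t/2),y)$, for~$K$ large enough we conclude that
\begin{equation}
\label{eq_trunc}
0\leq h_t(x,y)-C_3t^{-k/2}H_{t/2}f(x)\leq Ce^{-ct}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t_gauss}]
We have
\[
H_{t/2}f(x)=C_3^{-1}t^{k/2}\sum_{z\in\GG}m(z)h_{t/2}(x,z)h_{t/2}(z,y).
\]
Each~$z$ is at distance at least $D/2$ from $Y(x)$ or from $Y^\dagger(y)$. In
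the first case bound $h_{t/2}(z,y)$ by $C_3t^{-k/2}$, and in the second case do
the same with $h_{t/2}(x,z)$. This gives
\[
H_{t/2}f(x)\leq\IP_x\big[|Q(\tfrac t2)-Y(x)|\geq\tfrac D2\big]
+\IP_y\big[|Q^\dagger(\tfrac t2)-Y^\dagger(y)|\geq\tfrac D2\big].
\]
As $D\leq t$, Lemma~\ref{l_disp}(b) bounds this by $Ce^{-cD^2/t}$. The error
in~\eqref{eq_trunc} is also at most $Ct^{-k/2}e^{-cD^2/t}$, after
decreasing~$c$.
\end{proof}

\begin{lem}
\label{l_lip}
If $(t,x,y)$ and $(t,x',y)$ satisfy~\eqref{eq_range}, then
\[
|h_t(x,y)-h_t(x',y)|\leq Ct^{-(k+1)/2}
\Big(1+|Y(x)-Y(x')|+\sqrt{|x_S|+|x'_S|}\Big).
\]
The same holds in the second variable, with $Y^\dagger$ in place of~$Y$.
\end{lem}

\begin{proof}
Put $s:=K_0(|x_S|\vee|x'_S|)\leq t/4$, and let $Q,Q'$ start from $x,x'$. By
Corollary~\ref{c_grad}(a) applied to $H_{t/2-s}f$,
\[
|H_{t/2}f(x)-H_{t/2}f(x')|\leq Ct^{-1/2}\,\IE|Q(s)-Q'(s)| .
\]
By Lemma~\ref{l_disp}(b), the expectation is at most
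$|Y(x)-Y(x')|+C(1+\sqrt s)$. Now use~\eqref{eq_trunc}. The last claim follows
by time reversal.
\end{proof}

\subsection{Lower bounds}

\begin{lem}
\label{l_near}
For every $b\geq1$ there are $c_b>0$ and $K_b\geq1$ such that
$h_t(x,y)\geq c_bt^{-k/2}$ whenever $t\geq K_b(1+|x_S|+|y_S|)$ and
$|Y(x)-Y^\dagger(y)|\leq b\sqrt t$.
\end{lem}

\begin{proof}
Let $f$ be as in~\eqref{eq_f}, and put
\[
\BB:=\{z:|z-Y(x)|\leq b_0\sqrt t\},\qquad
\BB^\dagger:=\{z:|z-Y^\dagger(y)|\leq b_0\sqrt t\}.
\]
By Lemma~\ref{l_disp}(b), we can choose a constant~$b_0$, and then $K_b$ large,
so that
\[
\IP_x[Q(\tfrac t4)\in\BB]\geq\tfrac12,\qquad
\IP_y\big[Q^\dagger(\tfrac t2)\in\GG,\ Q^\dagger(\tfrac{3t}4)\in\BB^\dagger\big]
\geq\tfrac12 .
\]
By time reversal, $\sum_{z\in\BB^\dagger}m(z)H_{t/4}f(z)$ equals
$C_3^{-1}t^{k/2}$ times the second probability. Since
$m(\BB^\dagger)\leq Ct^{k/2}$, there is $z\in\BB^\dagger$ with
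$H_{t/4}f(z)\geq c$. All points of~$\BB$ lie within distance $(2b_0+b)\sqrt t$
of~$z$. If $K_b$ is large enough, Corollary~\ref{c_grad}(b) therefore gives
$H_{t/4}f\geq\delta'$ on~$\BB$, for some $\delta'=\delta'(b)>0$. Hence
$H_{t/2}f(x)\geq\delta'/2$, and \eqref{eq_trunc} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t_gauss}]
Take $b:=k+2$ and $K\geq6K_b$. Put $n:=1+\lfloor D^2/t\rfloor$ and $s:=t/(3n)$.
Then $s\geq\frac16\min\{t,t^2/D^2\}\geq K_b$ and $D/n\leq2\sqrt s$. For
$0\leq i\leq n$, let
\[
v_i:=Y(x)+\tfrac in\big(Y^\dagger(y)-Y(x)\big),\qquad
\Delta_i:=\Z_+^B\cap\big(v_i+[0,\sqrt s\,]^B\big).
\]
Then $m(\Delta_i)\geq cs^{k/2}$, and $Y(z)=Y^\dagger(z)=z$ on~$\Delta_i$.
Consider the trajectories which are in~$\Delta_i$ at time $t/3+is$ for
every~$i$, and at~$y$ at time~$t$. Lemma~\ref{l_near} applies to each of the
$n+2$ steps, so
\[
h_t(x,y)\geq(ct^{-k/2})^2\,(cs^{-k/2})^n\,(cs^{k/2})^{n+1}\geq t^{-k/2}e^{-Cn}.
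\]
Since $n\leq1+D^2/t$, this is the required bound.
\end{proof}

\section{The diffusion limit, and the proof of Theorem~\ref{t_llt}}
\label{s_llt}

We need a strong approximation which is uniform in the starting point. The
argument is of a standard kind, cf.~\cite{Hor92}.

\begin{lem}
\label{l_strong}
For $x\in\Z_+^B$ and $t\geq2$, one can couple $Q$ and~$Z$, both started at~$x$,
so that $\IP\big[|Q_B(t)-Z(t)|>Ct^{1/4}\log t\big]\leq Ct^{-k}$.
\end{lem}

\begin{proof}
Multiply~\eqref{eq_skor} by~$\Gamma$. By~\eqref{eq_harm}, $\theta\Gamma=0$ and
\begin{equation}
\label{eq_QB}
Q_B=\big[x+\xi\Gamma+(Q_B-Q\Gamma)\big]+L_B(I-\tilde P),
\qquad|Q_B-Q\Gamma|\leq|Q_S| .
\end{equation}
Thus $(Q_B,L_B)$ solves the reflection problem for~$\tilde P$ whose input is
the expression in square brackets.

Realise~$Q$ by time changes of independent unit Poisson
processes~$\Pi_{j\ell}$, as in~\cite[Sect.~6.4]{EK86}. Then
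\[
\xi(s)=\sum_{j\neq\ell}\big(\Pi_{j\ell}(u_{j\ell}(s))-u_{j\ell}(s)\big)(e_\ell-e_j),
\]
where $u_{*\ell}(s)=a_\ell s$ and $u_{j\ell}(s)=p_{j\ell}(\mu_js-L_j(s))$ for
$j\in V$. Since $x_S=0$, we have $\bar L(s)=(\mu-\nu)s$. So~\eqref{eq_fluid}
gives $|u_{j\ell}(s)-\kappa(j,\ell)s|\leq C\bar\xi(t)$ for $s\leq t$. By the
Koml\'os--Major--Tusn\'ady theorem, see~\cite[Sect.~7.5]{EK86}, there are
independent standard Brownian motions~$W_{j\ell}$ such that
\[
\IP\Big[\sup_{u\leq Ct}|\Pi_{j\ell}(u)-u-W_{j\ell}(u)|>C'\log t+r\Big]\leq C'e^{-cr}.
\]
Put $W(s):=\sum_{j\neq\ell}W_{j\ell}(\kappa(j,\ell)s)(\Gamma_\ell-\Gamma_j)$.
By \eqref{eq_cons} and~\eqref{eq_harm}, this Brownian motion has covariance
\[
\sum_{j,\ell}\kappa(j,\ell)(\Gamma_\ell-\Gamma_j)^\top(\Gamma_\ell-\Gamma_j)=R+R^\top=\Sigma,
\]
because $\sum_{j,\ell}\kappa(j,\ell)\Gamma_j^\top(\Gamma_j-\Gamma_\ell)=R$. As
in Lemma~\ref{l_form}, this formula also shows that~$\Sigma$ is positive
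definite.

With probability at least $1-Ct^{-k}$, all of the following hold. We have
$\bar\xi(t)\leq C\sqrt{t\log t}$. The approximation errors above and, by
Lemma~\ref{l_disp}(c), $\sup_{s\leq t}|Q_S(s)|$ are at most $C\log t$. Finally,
each~$W_{j\ell}$ oscillates by at most $Ct^{1/4}\log t$ on every subinterval of
$[0,Ct]$ of length $C\sqrt{t\log t}$. On this event, the input
in~\eqref{eq_QB} is within $Ct^{1/4}\log t$ of $x+W$ on $[0,t]$. We conclude by
the Lipschitz property of the reflection map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_llt}]
For large~$t$ and $z,w\in\R_+^B$, put
\[
g^t(z,w):=t^{k/2}h_t\big(\lfloor z\sqrt t\rfloor,\lfloor w\sqrt t\rfloor\big),
\qquad\delta_t:=t^{-1/4}\log t .
\]
By Proposition~\ref{p_nash} and Lemma~\ref{l_lip}, $g^t\leq C$ and
\begin{equation}
\label{eq_glip}
|g^t(z,w)-g^t(z',w')|\leq C\big(|z-z'|+|w-w'|+t^{-1/2}\big).
\end{equation}
We claim that, for $\sqrt{\delta_t}\leq\varepsilon\leq1$ and
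$\Delta:=w+[0,\varepsilon]^B$,
\begin{equation}
\label{eq_cube}
\big|\varepsilon^{-k}\,\IP_z[Z(1)\in\Delta]-g^t(z,w)\big|\leq C\varepsilon .
\end{equation}
Let $x:=\lfloor z\sqrt t\rfloor$. Let $\Delta^+$ and~$\Delta^-$ be obtained by
moving the faces of~$\Delta$ outwards and inwards by $C\delta_t$, and
intersecting with~$\R_+^B$. By Lemma~\ref{l_strong}, Brownian scaling and the
Lipschitz property of the reflection map,
\[
\IP_x[Q_B(t)\in\sqrt t\Delta^-]-Ct^{-k}\leq\IP_z[Z(1)\in\Delta]
\leq\IP_x[Q_B(t)\in\sqrt t\Delta^+]+Ct^{-k}.
\]
Write the outer probabilities as sums of $m(y)h_t(x,y)$. By
Lemma~\ref{l_disp}(c), we may restrict these sums to $|y_S|\leq C\log t$ at a
cost of $O(t^{-k})$. The remaining states have total $m$-mass
$(\varepsilon\sqrt t)^k(1+O(\delta_t/\varepsilon))$. For each of them,
Lemma~\ref{l_lip} gives $t^{k/2}h_t(x,y)=g^t(z,w)+O(\varepsilon)$. Since
$\delta_t/\varepsilon\leq\varepsilon$ and $(t\varepsilon)^{-k}\leq\varepsilon$,
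this proves~\eqref{eq_cube}.

Apply~\eqref{eq_cube} with $\varepsilon=\sqrt{\delta_t}$ at the times~$t$ and
$t'\geq t$. It follows that $g^t$ converges uniformly to a function~$g$, and
$|g^t-g|\leq C\sqrt{\delta_t}\leq Ct^{-1/9}$. By~\eqref{eq_glip}, $g$ is
Lipschitz, and it inherits the Gaussian bounds from Theorem~\ref{t_gauss}.
Letting $t\to\infty$ in~\eqref{eq_cube}, we see that $Z(1)$ falls in every
small cube~$\Delta$ with probability $\varepsilon^k(g(z,w)+O(\varepsilon))$.
Hence it has density $g(z,\cdot)$. Finally, for general $x,y$,
Lemma~\ref{l_lip} shows that $t^{k/2}h_t(x,y)$ differs from
$g^t(Y(x)/\sqrt t,Y^\dagger(y)/\sqrt t)$ by at most
$C\sqrt{(1+|x_S|+|y_S|)/t}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_empty}]
The first assertion is a special case of Theorem~\ref{t_llt}. Let
$\hat p(s):=\int_0^\infty e^{-st}\,\IP_0[Q(t)=0]\,dt$. By renewal at
time~$\tau$,
\[
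\int_0^\infty e^{-st}\,\IP_0[\tau>t]\,dt=\frac1{s(|a|+s)\hat p(s)} .
\]
As $s\to0$, we have $\hat p(s)\sim\gamma\sqrt{\pi/s}$ if $k=1$, and
$\hat p(s)\sim\gamma\log(1/s)$ if $k=2$. The tails in (a) and~(b) follow from
the Tauberian theorem for monotone densities~\cite[Sect.~XIII.5]{Fel71}. For
$k=1$, the process~$Z$ is the modulus of a Brownian motion with variance
parameter~$2R$, which gives $g(0,0)$.

Let $k=2$. The map $z\mapsto w=z\Sigma^{-1/2}$ takes the quadrant to a wedge of
angle~$\omega$. Let $(r,\varphi)$ be the polar coordinates of~$w$. As
in~\cite{VW85}, we use the harmonic function
\[
\Phi:=\log r+\vartheta\varphi,\qquad\text{here with}\quad
\vartheta:=(R_{12}-R_{21})/\sqrt{\det\Sigma} .
\]
With $J:=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$, we have
$2R\Sigma^{-1/2}=\Sigma^{1/2}(I+\vartheta J)$. Taking determinants,
$1+\vartheta^2=4\det R/\det\Sigma$. Also
$(I+\vartheta J)\nabla_w\Phi=(1+\vartheta^2)r^{-2}w^\top$, so
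$2R\nabla_z\Phi=(1+\vartheta^2)r^{-2}z^\top$. Thus the derivative of~$\Phi$ in
the direction of reflection vanishes on each face.

Let $\chi$ be smooth, with $\chi(u)=0$ for $u\leq-1$ and $\chi(u)=u$ for
$u\geq1$. The function $\chi(\Phi)$ is smooth with bounded gradient, and It\^o's
formula has no boundary term. With
$\Psi:=\frac12(1+\vartheta^2)r^{-2}\chi''(\Phi)$, which is bounded and
compactly supported, we get
\[
\IE_0\,\chi\big(\Phi(Z(t))\big)
=\int_0^t\!\!\int_{\R_+^2}s^{-1}g(0,z/\sqrt s)\,\Psi(z)\,dz\,ds .
\]
By scaling, the left-hand side equals
$\IE_0\chi\big(\frac12\log t+\Phi(Z(1))\big)\sim\frac12\log t$; here
$\Phi(Z(1))$ is integrable by the upper bound on~$g$. The right-hand side is
asymptotic to $g(0,0)\log t\int\Psi\,dz$. In polar coordinates,
$\int\Psi\,dz=\frac12(1+\vartheta^2)\,\omega\sqrt{\det\Sigma}$. This gives the
formula in~(b).

Let now $k\geq3$ and $\varrho:=1+|Y(x)|^2+|x_S|$. For $x\neq0$, the strong
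Markov property shows that $\IP_x[\tau<\infty]$ is a constant multiple of
$\int_0^\infty h_t(x,0)\,dt$. Integrating the lower bound of
Theorem~\ref{t_gauss} over $t\geq2K\varrho$ gives the lower bound in~(c). For
the upper bound we may assume that $|x|$ is large. Emptying the network
requires at least $|x|$ rings, so there is $\varepsilon>0$ such that
$\IP_x[Q(t)=0]\leq e^{-|x|}$ for $t\leq\varepsilon|x|$. For
$t\geq\varepsilon|x|$, put $x':=\lfloor\varepsilon x/(4K)\rfloor\leq x$.
Theorem~\ref{t_gauss} applies to $(t,x',0)$, so by monotonicity
\[
h_t(x,0)\leq h_t(x',0)\leq Ct^{-k/2}e^{-c|Y(x)|^2/t}.
\]
The integral is therefore at most
$C\max\{|x|,|Y(x)|^2\}^{1-k/2}\leq C\varrho^{1-k/2}$.
\end{proof}

\section{The balanced queues, and the proofs of Theorems~\ref{t_occ}
and~\ref{t_sets}}
\label{s_bal}

Two observations will each be used twice. First, if $T=\emptyset$, then
$h_t(0,y)=\IP_y[Q^\dagger(t)=0]/m(0)$ is nonincreasing in~$y$, by the
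monotonicity of~$Q^\dagger$. In particular,
\begin{equation}
\label{eq_mono}
h_t(0,y)\leq h_t(0,y_B).
\end{equation}
Second, suppose that random variables $N_n\geq0$ and numbers $p_n\geq0$ satisfy
\begin{equation}
\label{eq_pz}
\sum_np_n=\infty,\quad\IE N_n\geq cp_n,\quad\IE N_n^2\leq Cp_n,\quad
\IE N_nN_{n'}\leq Cp_np_{n'}\ \ (n\neq n').
\end{equation}
Then $\sum_nN_n=\infty$ with positive probability, by the Paley--Zygmund
inequality applied to the partial sums.

\begin{proof}[Proof of Theorem~\ref{t_occ}]
The equality in~\eqref{eq_small} follows from monotonicity. For bounded~$t$,
the estimate holds because $\IP_0[Q(t)=0]\geq e^{-|a|t}$. So let~$t$ be large,
and suppose first that $T=\emptyset$. By Lemma~\ref{l_disp}(a),
$\IP_0[|Q_B(t)|>t/(2K)]\leq Ce^{-ct}$. By~\eqref{eq_mono} and
Theorem~\ref{t_gauss}, it follows that
\[
\IP_0[|Q_A(t)|\leq n]\leq Ce^{-ct}
+Ct^{-k/2}\sum_{z\in\Z_+^B:\,|z_A|\leq n}e^{-c|z|^2/t}
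\leq C\Big(\frac{n+1}{\sqrt t}\Big)^\alpha .
\]
For the lower bound, sum the lower bound of Theorem~\ref{t_gauss} over the
$y\in\Z_+^B$ with $|y_A|\leq n\wedge\sqrt t$ and $|y_{B\setminus A}|\leq\sqrt t$.
If $T\neq\emptyset$, we use Lemma~\ref{l_reduce}. The lower bound follows from
$Q_U\leq\widehat Q$, and the upper bound from
\[
\IP_0[|Q_A(t)|\leq n]\leq\IP_0[\sigma\geq t/2]
+\sup_y\IP_y\big[|\widehat Q_A(t/2)|\leq n\big].
\]

(a) Integrating~\eqref{eq_small} gives the order $(n+1)^2$. By Lemmas
\ref{l_strong} and~\ref{l_reduce} and the non-expansion of distances,
$Q_B(t)/\sqrt t$ converges in law, under every~$\IP_x$, to $Z(1)$ started
at~$0$. The limit has a density. By dominated convergence, justified
by~\eqref{eq_small},
\[
\int_0^\infty\IP_x\big[|Q_A(n^2u)|\leq n\big]\,du\ \longrightarrow\
\int_0^\infty\IP_0\big[|Z_A(1)|\leq u^{-1/2}\big]\,du=\IE_0|Z_A(1)|^{-2}.
\]
The limit is positive and finite by~\eqref{eq_small}.

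(b) By Corollary~\ref{c_grad}(c), we may take $x=0$. Suppose that the integral
diverges; we may assume $\psi\leq1$. Put
\[
r_n:=2^n\psi(4^{n+1}),\qquad p_n:=(2^{-n}r_n)^{\alpha-2},\qquad
N_n:=r_n^{-2}\int_{4^n}^{2\cdot4^n}\1{|Q_A(t)|\leq r_n}\,dt .
\]
We keep only the indices with $r_n\geq1$; the sum of the~$p_n$ over these still
diverges. By~\eqref{eq_small}, $\IE N_n\asymp p_n$. The Markov property and~(a)
give $\IE N_n^2\leq Cp_n$. For $n<n'$, the two time intervals are at distance at
least $4^{n'}/2$, so the Markov property and~\eqref{eq_small} give
$\IE N_nN_{n'}\leq Cp_np_{n'}$. Thus~\eqref{eq_pz} holds, and with positive
probability infinitely many~$N_n$ are nonzero. Since $r_n\leq\psi(t)\sqrt t$ on
$[4^n,2\cdot4^n]$, the event in question has positive probability, and hence
probability~$1$.

Suppose that the integral converges. We may assume $\psi(t)\geq t^{-1/4}$.
Since $\widehat Q-Q_U$ is a.s.\ bounded, on replacing~$\psi$ by~$2\psi$ we may
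also assume $T=\emptyset$. Put $r_n:=2^{n+1}\psi(4^n)\geq2^{n/2+1}$, which
bounds $\psi(t)\sqrt t$ on $[4^n,4^{n+1}]$. By Lemma~\ref{l_disp}(c) and the
Borel--Cantelli lemma, a.s.\ for all large~$n$ we have $|Q_S|\leq r_n$ on
$[0,4^{n+1}]$. Let $\tau_n$ be the first time in $[4^n,4^{n+1}]$ at which both
$|Q_A|\leq r_n$ and $|Q_S|\leq r_n$, with $\tau_n:=\infty$ if there is none. At
time~$\tau_n$ we have $|Y_A(Q)|\leq2r_n$. By Lemma~\ref{l_disp}(a), with
conditional probability at least~$\frac12$ we then have
$|Q_A|\leq|Y_A(Q)|\leq Cr_n$ during the next $r_n^2$ units of time. Hence,
by~\eqref{eq_small},
\[
\tfrac12r_n^2\,\IP_0[\tau_n<\infty]
\leq\int_{4^n}^\infty\IP_0\big[|Q_A(t)|\leq Cr_n\big]\,dt
\leq Cr_n^\alpha\,2^{n(2-\alpha)} .
\]
So $\IP_0[\tau_n<\infty]\leq C\psi(4^n)^{\alpha-2}$, which is summable, and the
Borel--Cantelli lemma finishes the proof.
\end{proof}

For the last proof we recall some facts about the simple random walk on~$\Z^k$,
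$k\geq3$; see~\cite[Sects.~4.3 and~6.5]{LL10}. Its Green function is comparable
to $(1+|z-w|)^{2-k}$. A finite set~$E$ carries an equilibrium measure
$\zeta\leq1$, of total mass $\capa(E)$, whose Green potential is at most~$1$
everywhere. Up to a constant factor, $\capa(E)$ is the infimum of
$\sum_{z,i}(\nabla_i\chi(z))^2$ over finitely supported~$\chi$ equal to~$1$
on~$E$. Finally, for $F\subset\Z^k$ put
\[
F_n:=\{z\in F:2^n\leq\|z\|_2<2^{n+1}\},\qquad p_n:=2^{n(2-k)}\capa(F_n),
\]
where $\|z\|_2$ is the Euclidean norm. \emph{Wiener's test} states that $F$ is
visited infinitely often with probability~$1$ if $\sum_np_n=\infty$, and with
probability~$0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{t_sets}]
By Lemma~\ref{l_reduce}, after some integer time~$Q_U$ coincides with a copy
of~$\widehat Q$. So we may assume $T=\emptyset$, and by
Corollary~\ref{c_grad}(c) also $x=0$. If $k\leq2$, then
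$\int_0^\infty h_t(0,0)\,dt=\infty$ by Theorem~\ref{t_gauss}. Both processes are
then recurrent and there is nothing more to prove.

Let $k\geq3$ and $G(z,w):=\int_0^\infty\IP_z[Q(t)=w]\,dt$. Then
\begin{equation}
\label{eq_green}
G(z,w)\asymp(1+|z-w|)^{2-k},\qquad z,w\in\Z_+^B .
\end{equation}
Indeed, put $D=|z-w|$. The times $t\geq K(1+D)$ contribute this order by
Theorem~\ref{t_gauss}, and the earlier times contribute at most
$C(1+D)e^{-cD}$ by Lemma~\ref{l_disp}(a).

Suppose that $\sum_np_n=\infty$. Restrict~$n$ to a parity class on which the
series still diverges. Let $\zeta_n$ be the equilibrium measure of~$F_n$, and
put
\[
N_n:=\sum_{w\in F_n}\zeta_n(w)\int_0^\infty\1{Q(t)=w}\,dt .
\]
By the Markov property,
\[
\IE_0N_nN_{n'}=\sum_{w,w'}\zeta_n(w)\zeta_{n'}(w')
\big(G(0,w)G(w,w')+G(0,w')G(w',w)\big).
\]
By~\eqref{eq_green}, $\IE_0N_n\asymp p_n$ and
$\sum_{w'}G(w,w')\zeta_n(w')\leq C$, so $\IE_0N_n^2\leq Cp_n$. If $n'\geq n+2$,
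then $|w-w'|\geq2^{n'-1}$ in the sum above, and so
$\IE_0N_nN_{n'}\leq Cp_np_{n'}$. Thus~\eqref{eq_pz} holds. Consequently $Q_B$
spends infinite time in~$F$ with positive probability, and hence a.s.

Suppose that $\sum_np_n<\infty$. By Theorem~\ref{t_occ}(b),
$|Q_B(t)|\to\infty$ a.s. By the Borel--Cantelli lemma, it is therefore enough
to show that, for nonempty~$F_n$,
\begin{equation}
\label{eq_hit}
\IP_0[Q_B\text{ hits }F_n]\leq Cp_n .
\end{equation}
Choose a finitely supported~$\chi_0$ on~$\Z^B$, equal to~$1$ on~$F_n$, with
energy at most $C\capa(F_n)$. Put
\[
\chi(z):=\chi_0(z_B)\1{|z_S|\leq M},\qquad E:=\{z:z_B\in F_n,\ |z_S|\leq M\}.
\]
The cut-off adds at most $Ce^{-cM}\sum_w\chi_0(w)^2$ to $\DD(\chi)$, so
$\DD(\chi)\leq C\capa(F_n)$ for all large~$M$. Let $\Omega$ be a finite set
containing~$0$ and the support of~$\chi$. Let $\phi(z)$ be the probability that
$Q$, started at~$z$, hits~$E$ before leaving~$\Omega$. Then $-\LL\phi\geq0$
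on~$E$ and $\LL\phi=0$ on $\Omega\setminus E$. Both $\phi$ and~$\chi$ equal~$1$
on~$E$ and vanish outside~$\Omega$. Hence, by Lemma~\ref{l_form},
\[
\sum_{z\in E}m(z)(-\LL\phi)(z)=\EE(\phi)=\langle-\LL\phi,\chi\rangle
\leq C\sqrt{\EE(\phi)\DD(\chi)} ,
\]
so that $\EE(\phi)\leq C\capa(F_n)$. By \eqref{eq_mono} and~\eqref{eq_green},
$G(0,z)\leq C2^{n(2-k)}m(z)$ for $z\in E$. Dynkin's formula at the exit time
from~$\Omega$ now gives
\[
\phi(0)\leq\sum_{z\in E}G(0,z)(-\LL\phi)(z)\leq C2^{n(2-k)}\EE(\phi)\leq Cp_n .
\]
Letting $\Omega\uparrow\Z_+^d$ and then $M\to\infty$ proves~\eqref{eq_hit}.

For the last statement, take $F=\{z\in\Z_+^B:z_A=0\}$. The subspace
$\{z\in\Z^B:z_A=0\}$ is a finite union of reflections of~$F$. So the simple
random walk visits~$F$ infinitely often if and only if it visits this subspace
infinitely often, which by P\'olya's theorem happens exactly when $|A|\leq2$.
\end{proof}

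\end{document}
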